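\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}
\numberwithin{equation}{section}

\title[Minimal hypersurfaces of large area]{Minimal hypersurfaces of large area,\\ by counting domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chodosh--Mantoulidis that every bumpy metric on a closed manifold of dimension $3\leq n\leq 7$ admits connected closed embedded minimal hypersurfaces of arbitrarily large area.
\end{abstract}

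\maketitle

\section{Introduction}

In this note we simplify the proof of a theorem of Chodosh and Mantoulidis:

\begin{theo}[{\cite[Theorem 1.1]{CM21}}]\label{theo:main}
Let $g$ be a bumpy metric on a connected closed manifold $M^n$, where $3\leq n\leq 7$. Then $(M,g)$ contains connected closed embedded minimal hypersurfaces of arbitrarily large area.
\end{theo}

The hypothesis on $g$ is the usual one, and it holds for a Baire generic metric by White's theorems \cite{Whi91,Whi17}:

\begin{defi}
A metric is \emph{bumpy} if the Jacobi operator of every closed immersed minimal hypersurface has trivial kernel.
\end{defi}

From now on $(M,g)$ is as in Theorem \ref{theo:main}. Unless they are called immersed, hypersurfaces are smooth, closed and embedded. They may be disconnected.

We start where \cite{CM21} does, from Zhou's multiplicity-one theorem (see \cite{CM20} for the earlier Allen--Cahn result when $n=3$) and the lower bound of Gromov and Guth for the $p$-widths:

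\begin{theo}[{\cite[Theorem A]{Zho20}, \cite[Theorem 8.1]{MN17}}]\label{theo:widths}
There are $c=c(M,g)>0$ and two-sided minimal hypersurfaces $\Sigma_1,\Sigma_2,\dots$ in $(M,g)$, realizing the $p$-widths, with $\area(\Sigma_p)\geq cp^{\frac1n}$.
\end{theo}

This leaves open the possibility that $\Sigma_p$ consists of many components of bounded area, which is the difficulty in Theorem \ref{theo:main}. Chodosh--Mantoulidis deal with it by bounding the number of unstable components in terms of the number of stable minimal hypersurfaces in $M$. They cut $M$ along the unstable components and count the boundary components of the pieces by a case analysis. In each piece they then solve a succession of minimization problems, with the earlier minimizers as obstacles for the later ones, and finally they bound how often a stable hypersurface can recur. Li \cite{Li22} uses a similar induction, together with Song's cylindrical ends \cite{Son23}, to make the area and the index large at once. Stevens--Sun \cite{SS24} develop Song's cutting procedure to treat many non-bumpy metrics, including all analytic ones. Both of these papers also rely on Zhou's work.

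We will deduce Theorem \ref{theo:main} from a bound on disjoint families. Let $N(A)$ denote the number of connected two-sided stable minimal hypersurfaces of area at most $A$.

\begin{theo}\label{theo:count}
For every $A>0$ the number $N=N(2A)$ is finite, and a family of pairwise disjoint connected two-sided minimal hypersurfaces, each of area at most $A$, has at most $N+2^{N+1}$ members.
\end{theo}

Indeed, let $\Sigma_p'$ be a component of $\Sigma_p$ of largest area. If $\area(\Sigma_p')\leq A$, then
\[
cp^{\frac1n}\leq \area(\Sigma_p)\leq (N+2^{N+1})A .
\]
For fixed $A$ this holds for only finitely many $p$. Hence $\area(\Sigma_p')\to\infty$, which proves Theorem \ref{theo:main}. The dichotomy of \cite[Theorem 1.4]{CM21} follows as well: if the connected stable minimal hypersurfaces have bounded area, then $N$ is bounded independently of $A$, and the choice $A=\area(\Sigma_p')$ gives $\area(\Sigma_p')\geq c'p^{\frac1n}$ with $c'=c'(M,g)>0$.

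The simplification comes from counting \emph{domains} with stable boundary. For each unstable member of the family, we take a domain of least perimeter that separates it from the other unstable members. These domains are automatically distinct, because each contains a different member, so it does not matter whether they overlap or share boundary components. This removes the cutting, the case analysis, the induction and the double counting. Since no minimizer touches an obstacle, only interior regularity is needed.

\subsection{Acknowledgments}

The plan of playing Theorem \ref{theo:widths} against the finiteness of stable hypersurfaces, by way of area minimization, is that of \cite{CM21}. An area-restricted count like Theorem \ref{theo:count} appears in \cite[Lemma 3.2]{Li22}, where it is proved by cutting and induction; our contribution is the proof. Lemma \ref{lemm:finite} is well known (cf.\ \cite{CM99,Sha17} and \cite[Lemma 2.1]{CM21}) and is proved here for completeness. Barriers built from the first eigenfunction are also standard, see for instance \cite{Son23}. The domains of Lemma \ref{lemm:isolate} are continuous analogues of the isolating cuts of graph theory \cite{DJPSY94}.

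\section{Proof of Theorem \ref{theo:count}}

A \emph{domain} is a compact $n$-dimensional submanifold of $M$ with smooth, possibly empty, boundary, and $P$ denotes perimeter. We quote two classical results, both valid because $n\leq 7$.

\begin{itemize}
\item[(R)] \emph{Interior regularity} \cite[\S 37]{Sim83}. A set of finite perimeter that minimizes perimeter in a neighborhood of each point of $M$ agrees with a domain up to a null set.

\item[(C)] \emph{Compactness}, in the form given by the curvature estimate \cite[Corollary 1]{SS81}. A sequence of connected two-sided stable minimal hypersurfaces of bounded area has a subsequence $S_j$ converging smoothly, with finite multiplicity, to a connected minimal hypersurface $S$. That is, $S_j\to S$ in the Hausdorff distance, and over each small disk in $S$ the hypersurface $S_j$ is eventually a nonempty finite union of disjoint normal graphs tending smoothly to zero.
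\end{itemize}

On a closed immersed minimal hypersurface with unit normal $\nu$, the Jacobi operator is $L=\Delta+|\mathrm{II}|^2+\Ric(\nu,\nu)$. Let $H(u)$ be the mean curvature of the graph $x\mapsto\exp_x(u(x)\nu(x))$, that is, the tangential divergence of the unit normal that continues $\nu$. Then $H$ is a smooth map from a neighborhood of $0$ in $C^{2,\alpha}$ to $C^{0,\alpha}$, with
\begin{equation}\label{eq:linearization}
H(0)=0,\qquad DH(0)=-L.
\end{equation}

\begin{lemm}\label{lemm:finite}
$N(A)<\infty$ for every $A>0$.
\end{lemm}

\begin{proof}
Otherwise (C) gives distinct connected minimal hypersurfaces $S_j$ converging to some $S$. The unit normal bundle $\tilde S$ of $S$ is a closed two-sided immersed minimal hypersurface. Fix a small $\delta>0$. For large $j$, the height of the top sheet,
\[
u_j(v)=\max\{t\in(-\delta,\delta):\exp(tv)\in S_j\},\qquad v\in\tilde S,
\]
is a smooth function with $H(u_j)=0$, and $u_j\to0$ smoothly. Since $g$ is bumpy, $L$ is invertible on $\tilde S$, so $H$ is injective near $0$ by \eqref{eq:linearization} and the inverse function theorem. Thus $u_j=0$, and hence $S_j=S$, for all large $j$. This is a contradiction.
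\end{proof}

\begin{lemm}\label{lemm:isolate}
Let $\Gamma_1,\dots,\Gamma_Q$ be pairwise disjoint connected two-sided unstable minimal hypersurfaces. For each $i$ there is a domain $\Omega_i$ that contains $\Gamma_i$ in its interior, meets no other $\Gamma_j$, and has as its boundary a (possibly empty) stable minimal hypersurface of area at most $2\area(\Gamma_i)$.
\end{lemm}

\begin{proof}
On each $\Gamma_j$ take a first eigenfunction $\varphi>0$ of $L$. By instability, $L\varphi>0$. By \eqref{eq:linearization}, the boundary of the tube
\[
T_j(t)=\{\exp_x(s\varphi(x)\nu(x)) : x\in\Gamma_j,\ |s|<t\}
\]
has mean curvature $-tL\varphi+O(t^2)$ with respect to its outward unit normal $X$. We can therefore fix $\eps>0$ so that the $T_j(3\eps)$ are disjoint tubular neighborhoods and the unit vector field $X$ satisfies $\Div X<0$ on each $T_j(3\eps)\setminus\Gamma_j$.

By $BV$ compactness, some set $\Omega$ has least perimeter among those that contain $T_i(\eps)$ and miss $T_j(\eps)$ for all $j\neq i$. As $\Div X<0$, we have
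\[
P(\Omega)\leq P(T_i(\eps))\leq 2\area(\Gamma_i).
\]
We check that the boundary of $\Omega$ stays away from the obstacles. If $T=T_j(2\eps)$ and $E\supset T_j(\eps)$ has finite perimeter, then the divergence theorem on $T\setminus E$ gives
\begin{equation}\label{eq:barrier}
P(E\cup T)-P(E)\leq\int_{T\setminus E}\Div X .
\end{equation}
Indeed, the reduced boundary of $T\setminus E$ has two parts (see \cite[Theorem 16.3]{Mag12}). The part on $\partial T$ contains all the boundary gained in passing from $E$ to $E\cup T$, and the flux of $X$ through it equals its area. The part inside $T$ is boundary that is lost, and the flux through it is at least minus its area.

Apply \eqref{eq:barrier} with $E=\Omega$ when $j=i$, and with $E=M\setminus\Omega$ when $j\neq i$. The left side is nonnegative by the choice of $\Omega$, so $T\setminus E$ is a null set. Hence, up to null sets, $\Omega$ contains $T_i(2\eps)$ and misses the other $T_j(2\eps)$. So $\Omega$ has no perimeter in these larger tubes, and it is unconstrained near every point outside them. By (R) it agrees almost everywhere with a domain $\Omega_i$. All small deformations of $\partial\Omega_i$ respect the constraints, so $\partial\Omega_i$ is minimal and stable.
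\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:count}]
By Lemma \ref{lemm:finite}, $N=N(2A)$ is finite, and at most $N$ members of the family are stable. Given unstable members $\Gamma_1,\dots,\Gamma_Q$, Lemma \ref{lemm:isolate} provides domains $\Omega_1,\dots,\Omega_Q$. They are distinct, since $\Gamma_j\subset\Omega_i$ exactly when $j=i$. Each $\partial\Omega_i$ is two-sided, so it is a union of some of the $N$ hypersurfaces counted by $N(2A)$. This leaves at most $2^N$ possible boundaries. As $M$ is connected, a domain is determined by its boundary up to passing to the closure of its complement. Therefore $Q\leq 2^{N+1}$.
\end{proof}

\begin{rema}
Although it is not needed above, the same domains give a linear bound. As mod $2$ chains, $\Omega_1,\dots,\Omega_Q$ are linearly independent. Their boundaries lie in the span of $N$ cycles, and the only nonzero mod $2$ cycle of dimension $n$ is $M$. Thus $Q\leq N+1$.
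\end{rema}

\begin{thebibliography}{DJPSY94}

\bibitem[CM99]{CM99}
T.~H. Colding and W.~P. Minicozzi II, \emph{Examples of embedded minimal tori without area bounds}, Internat. Math. Res. Notices (1999), no.~20, 1097--1100.

\bibitem[CM20]{CM20}
O.~Chodosh and C.~Mantoulidis, \emph{Minimal surfaces and the Allen--Cahn equation on 3-manifolds: index, multiplicity, and curvature estimates}, Ann. of Math. (2) \textbf{191} (2020), 213--328.

\bibitem[CM21]{CM21}
O.~Chodosh and C.~Mantoulidis, \emph{Minimal hypersurfaces with arbitrarily large area}, Int. Math. Res. Not. IMRN (2021). Numbering as in arXiv:1901.05893.

\bibitem[DJPSY94]{DJPSY94}
E.~Dahlhaus, D.~S. Johnson, C.~H. Papadimitriou, P.~D. Seymour, and M.~Yannakakis, \emph{The complexity of multiterminal cuts}, SIAM J. Comput. \textbf{23} (1994), 864--894.

\bibitem[Li22]{Li22}
Y.~Li, \emph{On the existence of minimal hypersurfaces with arbitrarily large area and Morse index}, Geom. Topol. \textbf{26} (2022). Numbering as in arXiv:2001.07689.

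\bibitem[Mag12]{Mag12}
F.~Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge Studies in Advanced Mathematics, vol.~135, Cambridge University Press, 2012.

\bibitem[MN17]{MN17}
F.~C. Marques and A.~Neves, \emph{Existence of infinitely many minimal hypersurfaces in positive Ricci curvature}, Invent. Math. \textbf{209} (2017), 577--616.

\bibitem[Sha17]{Sha17}
B.~Sharp, \emph{Compactness of minimal hypersurfaces with bounded index}, J. Differential Geom. \textbf{106} (2017), 317--339.

\bibitem[Sim83]{Sim83}
L.~Simon, \emph{Lectures on geometric measure theory}, Proceedings of the Centre for Mathematical Analysis, vol.~3, Australian National University, Canberra, 1983.

\bibitem[Son23]{Son23}
A.~Song, \emph{Existence of infinitely many minimal hypersurfaces in closed manifolds}, Ann. of Math. (2) \textbf{197} (2023), 859--895.

\bibitem[SS81]{SS81}
R.~Schoen and L.~Simon, \emph{Regularity of stable minimal hypersurfaces}, Comm. Pure Appl. Math. \textbf{34} (1981), 741--797.

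\bibitem[SS24]{SS24}
J.~Stevens and A.~Sun, \emph{Existence of minimal hypersurfaces with arbitrarily large area and possible obstructions}, J. Funct. Anal. (2024); arXiv:2112.02389.

\bibitem[Whi91]{Whi91}
B.~White, \emph{The space of minimal submanifolds for varying Riemannian metrics}, Indiana Univ. Math. J. \textbf{40} (1991), 161--200.

\bibitem[Whi17]{Whi17}
B.~White, \emph{On the bumpy metrics theorem for minimal submanifolds}, Amer. J. Math. \textbf{139} (2017), 1149--1155.

\bibitem[Zho20]{Zho20}
X.~Zhou, \emph{On the multiplicity one conjecture in min-max theory}, Ann. of Math. (2) \textbf{192} (2020), 767--820.

\end{thebibliography}

\end{document}
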